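# OPTIMAL CONDITIONS FOR COUNTING EXTREMA OF EMPIRICAL PRINCIPAL COMPONENT FUNCTIONS

Claude

*Autonomous unpublished manuscript*

Hall and Vial showed that an empirical principal component function reproduces each true extremum exactly once, and has either no extremum or two near a shoulder. They assumed Hölder-continuous second derivatives and an unspecified, large number of moments. We find the exact range of validity of this count. Suppose the second derivative of the random function has modulus of continuity $|\log h|^{-\beta}$, and the corresponding norm has $D$ finite moments. At a critical point of order $r>2$, the count is valid for all nondegenerate processes of this kind if and only if $D\ge 4-4/r$ and $\beta>(r-2)/(2r-2)$. When $r=2$, two moments and a continuous second derivative suffice. We also treat infinitely flat critical points, limit laws and the bootstrap. Nondegeneracy, which is implicit in the earlier work, cannot be omitted, and we classify the alternatives when the principal component score has no atom at zero.

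**1. Introduction.** Principal component functions are usually interpreted through their shape. A peak marks a part of the domain where one mode of variation is especially pronounced, and a second peak invites a second explanation. It therefore matters whether the peaks of an estimate correspond to peaks of the function being estimated. Uniform consistency does not settle this question, since an arbitrarily small perturbation can create any number of extrema.

Hall and Vial [6] gave an answer. Near an extremum of the true function, even one as flat as that of $u^{2j}$, the empirical function has exactly one extremum with probability tending to 1. Near a shoulder, such as that of $u^{2j+1}$, it has either none or two, each with limiting probability $\frac12$. Their theorem requires polynomial behavior at the critical point, a Hölder condition on the second derivative of the data, and sufficiently many moments. The number of moments is not specified. This matters in practice, because some functional data appear not to have even four [10].

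We shall determine how much is needed, in terms of the order $r$ of the critical point. The moment threshold is $4-4/r$. Thus $8/3$ moments suffice for a cubic shoulder, three for a quartic extremum, and four for every order. The smoothness threshold is logarithmic, and so lies below every Hölder condition. It might be hoped that four moments and a continuous second derivative would always be enough. We shall show that this is false for each $r>2$, even when the data and their first two derivatives are bounded.

The two thresholds have a common source. Sampling error changes the slope at the critical point by about $n^{-1/2}$, and this displaces the zeros of the slope by about $n^{-1/(2r-2)}$. At that distance the true curvature is of size $n^{-(r-2)/(2r-2)}$. The count is correct provided the error in curvature is smaller than this. Heavy tails can make the error too large. So can rough paths, but only if the position of the displaced zero carries enough information about the sample to single out a place where the error is atypical. Our main counterexample arranges for this to happen.

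The argument presupposes that the slope at the critical point does fluctuate on the scale $n^{-1/2}$ or more. In [6] the relevant variance is asserted to be positive, but this does not follow from the assumptions made there. We shall give the exact condition, and describe what happens without it. For example, a shoulder can then produce a spurious bump with probability 1.

Limit theory for functional principal components under fourth moments goes back to Dauxois, Pousse and Romain [3]. Kokoszka, Stoev and Xiong [10] obtained stable limits in $L^2$ for heavy-tailed data. Holzmann and Wilk [7] proved a central limit theorem in the supremum norm for Hölder paths with four moments. Like [6] and [7], we use the eigenvalue equation to pass from $L^2$ bounds to uniform ones. Davenport, Nichols and Schwartzman [4] and Maullin-Sapey and Davenport [12] studied convergence of the number of critical points of general random functions. Their results for Morse functions contain the idea behind our count when $r=2$. For shoulders in mode testing, see Cheng and Hall [2]. Our Lemma 4.1 is a standard type of chaining bound, in the tradition of Jain and Marcus [9], de Acosta [5] and Marcus and Pisier [11]. Paths tailored to the possible samples are familiar from counterexamples to the central limit theorem for continuous processes; see Strassen and Dudley [13].

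## 2. Properties of extrema under minimal conditions.

2.1. *The case of a nondegenerate slope.* Let $X,X_1,X_2,\ldots$ be independent and identically distributed random functions on a compact interval $\mathcal I$, with mean $\mu$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathcal I)$, and let bars denote sample means. The true and empirical covariance operators are

$$K=E\{(X-\mu)\otimes(X-\mu)\}=\sum_j\theta_j\,\psi_j\otimes\psi_j,$$

$$\widehat K=\frac1n\sum_{i=1}^n(X_i-\bar X)\otimes(X_i-\bar X)=\sum_j\hat\theta_j\,\widehat\psi_j\otimes\widehat\psi_j,$$

with eigenvalues in decreasing order. The scores are $\xi_j=\langle X-\mu,\psi_j\rangle$. We fix an index $k$ and omit it, writing $\theta,\psi,\xi,\hat\theta,\widehat\psi$. The sign of $\widehat\psi$ is chosen so that $\langle\widehat\psi,\psi\rangle\ge0$. We assume that

(2.1) *$\theta$ is positive and simple.*

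For $\beta\ge0$, put $\omega_\beta(h)=\{1+\log^+(1/h)\}^{-\beta}$ and

$$\|f\|_{s,\beta}=\sum_{j=0}^s\|f^{(j)}\|_\infty+\sup_{u\ne v}\frac{|f^{(s)}(u)-f^{(s)}(v)|}{\omega_\beta(|u-v|)}.$$

Smoothness and tail weight are described together by the following condition:

(2.2) *$X$ has two continuous derivatives, and $E\|X\|_{2,\beta}^D<\infty$.*

It becomes stronger as $D$ or $\beta$ increases. The assumptions of [6] imply it for every $\beta$ and a large $D$.

Let $\mathcal J=[u_0-\varepsilon,u_0+\varepsilon]\subseteq\mathcal I$. The point $u_0$ is called an extremum if $\psi'$ changes sign there, and a shoulder otherwise. The next condition says that $u_0$ is a critical point of order at most $r$, where $2\le r\le\infty$ and $r$ need not be an integer:

(2.3) *$u_0$ is the only zero of $\psi'$ in $\mathcal J$, and, as $u\to u_0$,*

$$\liminf\frac{|\psi''(u)|}{|\psi'(u)|^{(r-2)/(r-1)}}>0\quad\text{if }r<\infty,\qquad\left|\frac{\psi''(u)}{\psi'(u)}\right|\to\infty\quad\text{if }r=\infty.$$

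This inequality, of Łojasiewicz type, holds under the polynomial condition of [6]. The case $r=\infty$ admits functions such as $\exp(-1/u^2)$.

The influence of one observation on the slope at $u_0$ is

$$V=\xi\sum_{j\ne k,\ \theta_j>0}\frac{\psi_j'(u_0)}{\theta-\theta_j}\,\xi_j,\tag{2.4}$$

where the series converges in mean square. We have $EV=0$, and $EV^2<\infty$ if $D\ge4$. Our nondegeneracy condition is

$$P(V\ne0)>0.\tag{2.5}$$

If $P(\xi=0)=0$, this says only that $X'(u_0)$ is not almost surely constant.

Finally, define

$$D_r=4-\frac4r,\qquad\beta_r=\frac{r-2}{2r-2},\qquad D_\infty=4,\qquad\beta_\infty=\frac12.$$

Call $(D,\beta)$ *admissible* if $D\ge D_r$, and either $\beta>\beta_r$ or $r=2$. In words, Theorem 2.1 states that admissibility gives the correct count, and that the single scalar $\bar V$ then determines whether a bump appears and where the extrema lie.

THEOREM 2.1. *Assume (2.1)–(2.3) and (2.5), with $(D,\beta)$ admissible. With probability tending to 1 as $n\to\infty$, the following hold.*

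(a) *On any given compact subset of $\mathcal I$ where $\psi'$ has no zero, $\widehat\psi'$ has no zero.*

(b) *If $u_0$ is an extremum, $\widehat\psi'$ has exactly one zero in $\mathcal J$, and it gives an extremum of the same type.*

(c) *If $u_0$ is a shoulder, $\widehat\psi'$ has either no zero in $\mathcal J$ or exactly two. In the latter case they lie on opposite sides of $u_0$, and give a local maximum and a local minimum.*

*Suppose also that $D\ge8/3$, which is automatic if $r\ge3$.*

(d) *At a shoulder, with probability tending to 1, two extrema occur if and only if the sign of $\bar V$ is opposite to that of $\psi'$ on $\mathcal J\setminus\{u_0\}$.*

(e) *Each zero $\hat u$ of $\widehat\psi'$ in $\mathcal J$ satisfies $\psi'(\hat u)=-\bar V\{1+o_p(1)\}$.*

*Suppose in addition that $\sigma^2=EV^2<\infty$.*

(f) *The two outcomes in* (c) *each have limiting probability $\frac12$. If $\psi'(u)\sim rA(u-u_0)^{r-1}$, with $r$ an integer and $A\ne0$, let $N$ be normal with mean zero and variance $\sigma^2/(rA)^2$. For even $r$,*

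$$n^{1/(2r-2)}(\hat u-u_0)\to N^{1/(r-1)}$$

*in distribution. For odd $r$, conditional on there being two extrema $\hat u^+>\hat u^-$,*

$$n^{1/(2r-2)}(\hat u^+-u_0,\ \hat u^--u_0)\to(|N|^{1/(r-1)},\,-|N|^{1/(r-1)})$$

*in distribution.*

Applying the theorem to finitely many components and critical points gives all the conclusions of Theorem 2.1 of [6], subject to (2.5). That proviso is necessary for the limit laws, as we show at the end of Section 4.1. The single condition $E\|X\|_{2,1/2}^4<\infty$ covers every finite $r$. For Gaussian $X$ we may take $\beta=0$ for every $r\le\infty$; this is also shown in Section 4.1.

The value $\frac12$ does depend on the variance assumption. Take $X=Z(\psi+\eta f)$, where $f$ is smooth, small and orthogonal to $\psi$, with $f'(u_0)>0$. Let $Z$ be symmetric with unit variance and $P(Z^2>t)\sim ct^{-\alpha}$, where $\max(4/3,D_r/2)<\alpha<2$. Let $\eta$ be a bounded function of $Z^2$, equal to 1 for large $Z^2$, with $E(Z^2\eta)=0$. Then $V$ is a positive multiple of $Z^2\eta$, and is attracted to a totally skewed stable law. Hence $P(\bar V<0)\to1/\alpha$; see [14]. By (d), a rising shoulder produces a bump with limiting probability $1/\alpha$.

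2.2. *The case of heavy tails or rough paths.* We now show that the thresholds are exact. Take $\mathcal I=[-1,1]$, $u_0=0$, $k=1$ and $2\le r<\infty$. Let $\psi$ have unit norm, with $\psi(0)=0$ and $\psi'(u)$ a positive multiple of either $|u|^{r-1}$ (a shoulder) or $\operatorname{sgn}(u)|u|^{r-1}$ (an extremum).

THEOREM 2.2. *In each case below there is a process $X$ with first principal component function $\psi$, satisfying (2.1), (2.5) and $EV^2<\infty$, and having the stated properties.*

(a) *If $r>2$ and $D<D_r$, then (2.2) holds for this $D$ and every $\beta$, but the number of extrema of $\widehat\psi$ in $\mathcal J$ diverges in probability.*

(b) *If $r>2$ and $L\ge1$ is any integer, then $X$ has two continuous derivatives and $\|X\|_{2,\beta_r}$ is bounded by a constant, but*

$$\limsup_{n\to\infty}P(\widehat\psi\text{ has at least }L\text{ extrema in }\mathcal J)\ge\tfrac13.$$

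(c) *If $r<3$, $D<8/3$ and $u_0$ is an extremum, then (2.2) holds for this $D$ and every $\beta$, and* (b) *of Theorem 2.1 holds, but $n^{1/2}|\psi'(\hat u)|\to\infty$ in probability.*

Thus, for $2<r<\infty$, admissibility is necessary and sufficient for parts (b) and (c) of Theorem 2.1 to hold throughout the class (2.2). Part (c) above shows that the further condition $D\ge8/3$ is also exact. For $r=\infty$ it follows that neither 4 nor $\frac12$ can be lowered. We do not settle the single borderline value $\beta=\frac12$ in that case.

2.3. *The case of a degenerate slope.* Suppose now that $X'(u_0)$ is constant, as happens, for example, when the paths are symmetric about $u_0$. The outcome then depends on the first derivative of $X$ that is random at $u_0$.

THEOREM 2.3. *Assume (2.1) and $P(\xi=0)=0$. Let $s\ge2$, and suppose $X$ has $s+1$ continuous derivatives, with $E\|X\|_{s+1,1/2}^4<\infty$. Suppose that $X'(u_0),\ldots,X^{(s-1)}(u_0)$ are almost surely constant, and $X^{(s)}(u_0)$ is not. Let $u_0$ be the only zero of $\psi'$ in $\mathcal J$. Assume that $\psi$ has $r$ continuous derivatives, of which $\psi^{(r)}$ is the first not to vanish at $u_0$. Put $\delta_s=1$ for even $s$ and $\delta_s=0$ for odd $s$. Then $s\le r$, and the number of extrema of $\widehat\psi$ in $\mathcal J$ equals:*

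(a) *$\delta_s$, with probability tending to 1, if $r=s$;*

(b) *$\delta_s+1$, with probability tending to 1, if $r-s$ is odd;*

(c) *$\delta_s$ or $\delta_s+2$, each with limiting probability $\frac12$, if $r-s$ is even and positive.*

For example, let $X=2Z_1\psi_1+Z_2\psi_2$ on $[-1,1]$, with $\psi_1\propto u^3$, $\psi_2\propto u^2$ and independent standard normal $Z_1,Z_2$. This process satisfies the assumptions of [6] for the first component. Yet $r=3$ and $s=2$, so the limiting probability of a bump is 1 rather than $\frac12$. Likewise, if $r=4$ and $s=2$, a true extremum splits into three with limiting probability $\frac12$.

When $P(\xi=0)=0$, Theorems 2.1 and 2.3 together cover all sufficiently smooth processes with four moments, at critical points of finite order. If $\xi$ has an atom at zero, (2.5) can fail although $X'(u_0)$ is random. There is then no universal law. We show in Section 4.3 that the limiting probability of a bump at a cubic shoulder can be any number in $(\frac12,1)$.

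**3. Bootstrap assessment of extrema.** Let $\widehat\psi^*$ be computed from a resample of size $m\le n$, drawn with replacement. Let $\hat p^{(\nu)}$ be the conditional probability, given the data, that $(\widehat\psi^*)'$ has exactly $\nu$ zeros in $\mathcal J$. The limits found in [6] for these quantities hold under our conditions, and the restriction $m\ge n^c$ imposed there is not needed.

THEOREM 3.1. *Assume the conditions of Theorem 2.1, including $D\ge8/3$ and $EV^2<\infty$. Let $m\to\infty$ and $m/n\to\rho\in[0,1]$.*

(a) *At an extremum, $\hat p^{(1)}\to1$ in probability.*

(b) *At a shoulder, $(\hat p^{(0)},\hat p^{(2)})\to(\Phi(\rho^{1/2}N),\,1-\Phi(\rho^{1/2}N))$ in distribution, where $N$ is standard normal and $\Phi$ is its distribution function.*

## 4. Theoretical arguments.

4.1. *Proof of Theorem* 2.1. We take $\mu=0$ without loss of generality. The letters $c$ and $C$ denote generic positive constants.

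LEMMA 4.1. *Let $1\le p\le2$ and $EM^p<\infty$. Let $U$ be either* (i) *a random element of a separable Hilbert space, with norm at most $M$; or* (ii) *a random continuous function on $\mathcal I$ with $\|U\|_{0,\beta}\le M$, where $\beta>1-1/p$ or $p=1$. Use the supremum norm in case* (ii). *Then the expected norm of $\bar U-EU$ is $o(n^{1/p-1})$ if $p<2$, and $O(n^{-1/2})$ if $p=2$. The same is true, with $m$ in place of $n$, for the mean of a resample of size $m\le n$, as $m\to\infty$.*

PROOF. The function

$$\lambda(\tau)=E\{M^pI(M>\tau)\}+[E\{M^p(M/\tau)^{2-p}I(M\le\tau)\}]^{1/2}$$

is bounded, and tends to zero as $\tau\to\infty$ if $p<2$. Consider at most $2^x$ real random variables $G_\ell$, where $x\ge1$, each bounded in absolute value by $M$. Split them according to whether $M>\tau$. Apply symmetrization and the sub-Gaussian maximal inequality to the parts where $M\le\tau$. With $\tau=(n/x)^{1/p}$ this gives

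$$\begin{aligned}E\max_\ell|\bar G_\ell-EG_\ell|&\le2E\{MI(M>\tau)\}+C[xn^{-1}E\{M^2I(M\le\tau)\}]^{1/2}\\&\le C(x/n)^{1-1/p}\lambda\{(n/x)^{1/p}\}.\end{aligned}\tag{4.1}$$

In case (i), a variance calculation gives the same bound with $x=1$.

In case (ii), divide $\mathcal I$ into $2^{2^j}$ equal intervals, and let $t_j(u)$ be the left endpoint of the one containing $u$. Then

$$U(u)=U\{t_0(u)\}+\sum_{j\ge1}[U\{t_j(u)\}-U\{t_{j-1}(u)\}].$$

As $u$ varies, the $j$th term ranges over at most $2^{2^j}$ random variables, each bounded by $C2^{-j\beta}M$. By (4.1),

$$E\|\bar U-EU\|_\infty\le Cn^{1/p-1}\sum_{j\ge0}2^{-j(\beta-1+1/p)}\lambda\{(n/2^j)^{1/p}\}.$$

Dominated convergence completes the proof when $\beta>1-1/p$. If $p=1$, apply (4.1) on a fixed grid. The remaining error is at most $2E\|U-U\circ t_j\|_\infty$, which tends to zero as $j\to\infty$.

For a resample, apply these bounds conditionally on the data, to $\bar U^*-\bar U$. By Jensen's inequality, the expectation of the conditional bound is at most the corresponding bound for sample size $m$. Now add the bound for $\bar U-EU$. □

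PROOF OF THEOREM 2.1. Write $W=X'$, $g=\psi'$ and $\hat g=\widehat\psi'$, and put

$$\Gamma(u)=E\{W(u)X\},\qquad\widehat\Gamma(u)=n^{-1}\sum_iW_i(u)X_i-\bar W(u)\bar X.$$

The eigenvalue equations give

$$\theta g(u)=\langle\Gamma(u),\psi\rangle,\qquad\hat\theta\hat g(u)=\langle\widehat\Gamma(u),\widehat\psi\rangle.\tag{4.2}$$

Take $p=D_r/2$, so that $1-1/p=\beta_r$.

*Step 1: uniform bounds.* By (2.1), the implicit function theorem and Weyl's inequality, the $k$th eigenvalue $\theta(Q)$ and signed unit eigenfunction $\psi(Q)$ are infinitely differentiable functions of the self-adjoint Hilbert–Schmidt operator $Q$, near $K$. The derivative of $\psi(Q)$ at $K$ is $H\mapsto RH\psi$. Here $R$ inverts $\theta-K$ on the orthogonal complement of $\psi$, and $R\psi=0$; see [8], Chapter 5.

Let $U=(X\otimes X,\,W(u_0)X)$, regarded as a Hilbert-space element. Since $\bar X$ and $\bar W(u_0)$ are $O_p(n^{-1/2})$,

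$$(\widehat K,\widehat\Gamma(u_0))=\bar U+O_p(n^{-1}).$$

Lemma 4.1(i) shows that $|\hat\theta-\theta|+\|\widehat\psi-\psi\|$ is $o_p(n^{-\beta_r})$, or $O_p(n^{-1/2})$ if $r=\infty$. By (4.2), the error $e=\hat g-g$ satisfies

$$\hat\theta e(u)=\langle\widehat\Gamma(u)-\Gamma(u),\psi\rangle+\langle\widehat\Gamma(u),\widehat\psi-\psi\rangle-(\hat\theta-\theta)g(u).$$

The first term is the centered mean of the $\xi_iW_i(u)$, less $\bar\xi\bar W(u)$; here $\xi_i$ denotes the $k$th score of $X_i$. Apply Lemma 4.1(ii) to $\xi W$ and $\xi W'$. Note also that $\|\widehat\Gamma(u)\|$, $\|\widehat\Gamma'(u)\|$, $\bar W(u)$ and $\bar W'(u)$ are uniformly $O_p(1)$. We obtain

$$\Delta\equiv\|e\|_\infty+\|e'\|_\infty=\begin{cases}o_p(n^{-\beta_r}),&r<\infty,\\O_p(n^{-1/2}),&r=\infty.\end{cases}\tag{4.3}$$

This proves (a).

*Step 2: the slope at $u_0$.* Put $T=\hat g(u_0)$ and $F(Q,f)=\langle f,\psi(Q)\rangle/\theta(Q)$. Then $F$ is smooth near $EU$, $F(EU)=0$, and $T=F(\bar U)+O_p(n^{-1})$. Its derivative $\dot F$ at $EU$ satisfies

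$$\dot F(U-EU)=\theta^{-1}\xi\{W(u_0)+\langle R\Gamma(u_0),X\rangle\}.\tag{4.4}$$

Mollification shows that $W(u_0)$ is a mean-square limit of variables $\langle X,f\rangle$. It therefore lies in the closed span of the scores, and

$$W(u_0)=\sum_{\theta_j>0}\psi_j'(u_0)\xi_j,\qquad\Gamma(u_0)=\sum_{\theta_j>0}\theta_j\psi_j'(u_0)\psi_j.$$

It follows that (4.4) equals $V$. These formulas also justify the remarks accompanying (2.4) and (2.5). If $D\ge8/3$, Lemma 4.1(i) gives $\|\bar U-EU\|=o_p(n^{-1/4})$, and Taylor expansion yields

$$T=\bar V+o_p(n^{-1/2}).\tag{4.5}$$

*Step 3: a lower bound for the slope.* We show, using only second moments and (2.5), that

$$1/T=O_p(n^{1/2}),\qquad1/\bar V=O_p(n^{1/2}).\tag{4.6}$$

Since $V$ is nonzero and has mean zero, we may choose $t$ so large that $V$ is not almost surely constant on the event $B=\{\|U\|\le t\}$. Put $U_i^0=\{U_i-E(U\mid B)\}I(B_i)$. Let $\mathcal G$ be the sigma-field generated by the variables $I(B_i)$ and $U_iI(B_i^c)$. Then $\bar U^0=O_p(n^{-1/2})$, while $\bar U-\bar U^0$ is $\mathcal G$-measurable and converges to $EU$ in probability. As $F$ is continuously differentiable,

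$$T=F(\bar U-\bar U^0)+\dot F(\bar U^0)+o_p(n^{-1/2}).$$

Given $\mathcal G$, the variable $n\dot F(\bar U^0)$ is a sum of $nP(B)\{1+o_p(1)\}$ independent copies of a fixed, bounded, nondegenerate variable. By the central limit theorem, its conditional probability of lying in an interval of length $\delta n^{1/2}$ is at most $C\delta+o_p(1)$, uniformly over such intervals. This proves the first part of (4.6). For the second, replace $F$ by its linearization.

*Step 4: counting zeros.* By (a), all zeros of $\hat g$ in $\mathcal J$ converge to $u_0$. By (2.3), $g'$ has constant sign on each side of $u_0$, close to that point, and $|g|$ increases away from $u_0$.

Suppose $r<\infty$, and put $q=2\beta_r<1$. Integrating $|g'|\ge c|g|^q$ gives $|u-u_0|\le C|g(u)|^{1-q}$ near $u_0$. By (4.3) and (4.6), $\Delta=o_p(|T|^q)$. Hence, uniformly over zeros $u$ of $\hat g$ in $\mathcal J$,

$$|g(u)+T|=|e(u)-e(u_0)|\le C\Delta|g(u)|^{1-q}\le o_p(1)\{|T|+|g(u)|\}.\tag{4.7}$$

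Consequently

$$g(u)=-T\{1+o_p(1)\},\tag{4.8}$$

and $|g'(u)|\ge c|T/2|^q>\Delta$ with probability tending to 1.

If $r=\infty$, then $\Delta=O_p(|T|)$ and $|g(u)+T|\le\Delta|u-u_0|=o_p(|T|)$. Thus (4.8) holds again. Since $|g'/g|\to\infty$, we again have $|g'(u)|>\Delta$ with probability tending to 1.

In either case, $\hat g'$ is nonzero and has the sign of $g'$ at every zero of $\hat g$. Consecutive simple zeros have derivatives of opposite signs, so there is at most one zero on each side of $u_0$. By (4.8), there is none on a side where $g$ has the sign of $T$. On a side where the signs differ there is one, because $\hat g$ has the sign of $g$ at the endpoint of $\mathcal J$. This proves (b) and (c).

Results (4.5) and (4.6) imply $T/\bar V\to1$ in probability, which gives (d) and (e). Part (f) follows on applying the central limit theorem to $\bar V$. □

Two assertions of Section 2.1 remain. First, suppose $V=0$, $r<\infty$ and $D\ge8/3$. Then $T=o_p(n^{-1/2})$ by (4.5). The first inequality in (4.7), together with (4.3), gives $g(\hat u)=o_p(n^{-1/2})$. A nondegenerate limit as in (f) is therefore impossible.

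Second, $\beta$ was used only to bound the centered means of $\xi W$ and $\xi W'$. If $X$ is Gaussian, then $\xi$ is independent of $X-\xi\psi$. Given the $k$th scores, $\sum_i\xi_i(X_i-\xi_i\psi)$ has the distribution of $(\sum_i\xi_i^2)^{1/2}(X-\xi\psi)$. Those means are therefore uniformly $O_p(n^{-1/2})$ whenever $X''$ is continuous.

4.2. *Proof of Theorem* 2.2. We begin with the two parts that concern moments.

PROOF OF (a) AND (c). Let $0<\delta<1$. Choose $f_2,f_3$ with Hölder-continuous second derivatives, such that $\psi,f_2,f_3$ are orthonormal and, near 0,

$$f_2'(u)=c_2,\qquad f_3'(u)=c_3|u|^{1+\delta}\sin(\log|u|),\qquad c_2,c_3>0.$$

Orthogonality can be arranged by altering the functions away from 0. Let $Z_1$ be symmetric with unit variance and $P(Z_1^2>t)\sim ct^{-\alpha}$, where $1<\alpha<2$. Let $\eta_1,\eta_2$ be symmetric random signs. Let $Z_2$ be a symmetric random sign for (a), and a copy of $Z_1$ for (c). Take all four variables independent, and put

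$$X=Z_1(\psi+\tfrac14\eta_1f_3)+Z_2(\tfrac12f_2+\tfrac14\eta_2f_3).$$

The eigenvalues are $1,\frac14,\frac18$, and $V$ is a nonzero multiple of $Z_1Z_2$. Condition (2.2) holds for every $D<2\alpha$ and every $\beta$.

Write $\widehat\psi=a_1\psi+a_2f_2+a_3f_3$, and let $\widehat K_{ij}$ be the matrix of $\widehat K$ in this basis. Then $(a_1,a_2,a_3)\to(1,0,0)$ in probability, and

$$(\hat\theta-\widehat K_{22})a_2=\widehat K_{21}a_1+\widehat K_{23}a_3,\qquad(\hat\theta-\widehat K_{33})a_3=\widehat K_{31}a_1+\widehat K_{32}a_2.\tag{4.9}$$

Put $b=1-1/\alpha$. We have $\widehat K_{21}=O_p(n^{-1/2})$, and $n^b\widehat K_{31}$ has a nondegenerate symmetric stable limit. The entry $\widehat K_{23}$ is $O_p(n^{-1/2})$ in (a). In (c), $n^b\widehat K_{23}$ also has a nondegenerate symmetric stable limit. In both cases (4.9) gives $a_3=\frac87\widehat K_{31}\{1+o_p(1)\}$. Thus $a_3$ is of exact order $n^{-b}$ in probability.

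For (a), choose $\max(1,D/2)<\alpha<D_r/2$, so that $b<\beta_r$. By (4.9), $a_2=O_p(n^{-1/2})$. Since $\beta_r+1/(2r-2)=\frac12$, we may choose $\delta$ so small that

$$b+\frac{1+\delta}{2r-2}<\frac12.$$

Put $x_n=n^{-1/(2r-2)}$. On $[x_n,x_n\log n]$ we have $a_1\psi'+a_2f_2'=O_p\{n^{-1/2}(\log n)^{r-1}\}$. This is of smaller order than $|a_3|x_n^{1+\delta}$. With probability tending to 1, therefore, $\widehat\psi'$ has the sign of $a_3\sin(\log u)$ at all points of that interval where $|\sin(\log u)|=1$. These signs alternate, and the number of such points diverges.

For (c), choose $\max(D,D_r)/2<\alpha<4/3$, so that $b<\frac14$. By (4.9), $T=c_2a_2$ is of exact order $n^{-2b}$. Theorem 2.1(b) and (4.8) apply, and the result follows. □

PROOF OF (b). Write $\beta=\beta_r$, and let $\kappa>0$ be a sufficiently small absolute constant. We use processes

$$X=\zeta(\psi+Y),\qquad EY=0,\quad\langle Y,\psi\rangle=0,\quad\|Y\|\le\kappa,$$

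where $\zeta$ is a symmetric random sign independent of $Y$. Then $K=\psi\otimes\psi+E(Y\otimes Y)$, so $\psi$ is the first principal component function and $\theta=1$ is simple. If $\eta=Y'(0)$ satisfies $\frac12\le|\eta|\le2$, then (4.4) gives

$$|V-\eta|=|\langle RE(\eta Y),Y\rangle|\le4\kappa^2,\qquad\text{and so}\quad0<|V|\le3.\tag{4.10}$$

Fix infinitely differentiable functions $f$ and $f_0$. Let $f$ be orthogonal to $\psi$, with $\|f\|\le\kappa/2$ and $f'=1$ near 0. Let $f_0$ vanish on $[-\frac12,\frac12]$, with $\langle f_0,\psi\rangle=1$.

*Step 1: a deterministic representation.* Consider a sample $x_i=\zeta_i(\psi+y_i)$, with $\langle y_i,\psi\rangle=0$, $\|y_i\|\le\kappa$ and $|\bar\zeta|\le\kappa$. Then $\widehat K$ is within $C\kappa$ of $\psi\otimes\psi$, and in this region $\widehat\psi$ is a Lipschitz function of $\widehat K$. The numbers $q_i=\zeta_i\langle x_i-\bar x,\widehat\psi\rangle$ equal $1+O(\kappa)$. Put $\pi_i=q_i/\sum_jq_j$. The eigenvalue equation reads $\hat\theta\widehat\psi=n^{-1}\sum_iq_i(\psi+y_i)$, so

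$$\widehat\psi=\langle\widehat\psi,\psi\rangle\Big(\psi+\sum_i\pi_iy_i\Big),\qquad\pi_i\ge\frac1{2n},\qquad\sum_i\pi_i=1.\tag{4.11}$$

Replace $y_i$ by $\tilde y_i$, subject to the same constraints, and put $d=n^{-1}\sum_i\|\tilde y_i-y_i\|$. Then $\widehat K$ and $\widehat\psi$ change by at most $Cd$, and $q_i$ changes by at most $\|\tilde y_i-y_i\|+Cd$. Hence

$$\sum_i|\tilde\pi_i-\pi_i|\le Cd,\tag{4.12}$$

where $C$ is an absolute constant.

*Step 2: separating the samples.* Let $\Omega$ be uniform on $[0,1)$ and independent of $\zeta$. Call $Y$ *elementary* if, in addition to the constraints above:

- $Y$ depends only on which interval of some finite dyadic partition contains $\Omega$;
- its values are infinitely differentiable, with $\|Y\|<\kappa$;
- $Y'$ equals $\eta$ throughout a neighborhood of 0, with $\frac12<|\eta|<2$.

For example, $Y=\pm f$ with equal probabilities is elementary.

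Fix an elementary $Y$, and let $n$ be a large power of 2. Divide $[0,1)$ into $8n$ equal intervals, with labels $0,\ldots,8n-1$. For large $n$, $Y$ is a function of the label. A *configuration* is an unordered sample of $n$ pairs, each consisting of a sign and a label. There are at most $2^{17n}$ configurations. For a configuration $\mathbf c$, let $S(\mathbf c)$ be the set of labels that occur, and put $t(\mathbf c)=\sum_i\pi_i\eta_i$.

Call $\mathbf c$ *good* if

$$0\notin S(\mathbf c),\qquad|\bar\zeta|\le\kappa,\qquad-10n^{-1/2}\le t(\mathbf c)\le-2n^{-1}.$$

By (4.5), (4.10) and (4.11), $n^{1/2}t(\mathbf c)$ is asymptotically normal, with mean zero and variance in $(0,9]$. The last requirement therefore has limiting probability greater than $0.49$. The first fails with probability at most $\frac18$. Thus a configuration is good with probability at least $\frac13$, for large $n$. We now keep the set of good configurations fixed.

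Choose $\gamma_\ell\in[0,n^{-3}]$ for $\ell\ge1$, and put $\gamma_0=-\sum_{\ell\ge1}\gamma_\ell$. Add $\gamma_\ell f$ to $Y$ when the label is $\ell$. This preserves the zero mean. Let $t_\gamma(\mathbf c)$ be the new value of $t(\mathbf c)$. For good $\mathbf c$ it does not involve $\gamma_0$, and by (4.12) it lies in $[-11n^{-1/2},-n^{-1}]$.

Suppose label $\ell$ occurs $\nu\ge1$ times in a good configuration. By (4.11) and (4.12), increasing $\gamma_\ell$ by $z$ increases $t_\gamma(\mathbf c)$ by at least

$$\frac{\nu z}{2n}-\frac{2C\nu z\|f\|}{n}\ge\frac z{4n}.$$

If $\ell$ does not occur, $t_\gamma(\mathbf c)$ is unchanged.

Now take the $\gamma_\ell$, $\ell\ge1$, independent and uniform on $[0,n^{-3}]$. If $\mathbf c$ and $\mathbf c'$ are good and $S(\mathbf c)\ne S(\mathbf c')$, some label occurs in just one of them. Conditioning on the other $\gamma$'s gives

$$P\{|t_\gamma(\mathbf c)-t_\gamma(\mathbf c')|\le2^{-35n}\}\le8n^42^{-35n}.$$

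There are at most $2^{34n}$ pairs. Hence we can fix $\gamma$ so that none of these events occurs.

For good $\mathbf c$, let $v(\mathbf c)>0$ solve $\psi'(v)=-t_\gamma(\mathbf c)$. Then

$$cn^{-1/(r-1)}\le v(\mathbf c)\le Cn^{-1/(2r-2)}.\tag{4.13}$$

On the interval from 0 to twice the upper bound, $0\le\psi''\le C_1n^{-\beta}\le1$, where $C_1$ depends only on $r$. Therefore

$$|v(\mathbf c)-v(\mathbf c')|>2^{-35n}\qquad\text{whenever }S(\mathbf c)\ne S(\mathbf c').\tag{4.14}$$

In other words, the position of the zero identifies the labels in the sample.

*Step 3: inserting oscillations.* Put

$$h=2^{-36n},\qquad w=h/(4L),\qquad a=10LC_1n^{-\beta}.$$

For each label set $S$ of a good configuration, let $\mathcal V_S=\{v(\mathbf c):\mathbf c\text{ good},\ S(\mathbf c)=S\}$. By mollifying an indicator, construct a smooth function $\chi_S$ that equals 1 within distance $h$ of $\mathcal V_S$, vanishes beyond distance $3h$, and satisfies $\|\chi_S^{(j)}\|_\infty\le Ch^{-j}$ for $0\le j\le3$. By (4.14), these functions have disjoint supports. Define

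$$G_\ell(u)=aw^2\sin(u/w)\sum_S\Big\{I(\ell\in S)-\frac{|S|}{8n}\Big\}\chi_S(u).$$

The average of $G_\ell$ over all labels is zero, and $\|G_\ell^{(j)}\|_\infty\le Caw^{2-j}$ for $j\le3$. Since $\omega_\beta(x)$ and $x/\omega_\beta(x)$ are nondecreasing,

$$|G_\ell''(u)-G_\ell''(v)|\le Ca\min(1,|u-v|/w)\le\frac{Ca}{\omega_\beta(w)}\,\omega_\beta(|u-v|).$$

As $\omega_\beta(w)\ge cn^{-\beta}$, we obtain

$$\|G_\ell\|_{2,0}\le Cn^{-\beta},\qquad\|G_\ell\|_{2,\beta}\le C,\tag{4.15}$$

with $C$ depending only on $r$ and $L$. On label $\ell$, set

$$\widetilde Y=Y+\gamma_\ell f+G_\ell-\langle G_\ell,\psi\rangle f_0.$$

For large $n$, $\widetilde Y$ is again elementary.

Let $\mathbf c$ be good, and let $S=S(\mathbf c)$. Every label in the sample belongs to $S$. The last two terms in $\widetilde Y$ have $L^2$ norm $O(aw^2)$. By (4.11) and (4.12), on the interval $|u-v(\mathbf c)|\le h$ the new $\widehat\psi'$ is a positive multiple of

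$$\psi'(u)+t_\gamma(\mathbf c)+O(aw^2)+\Big(1-\frac{|S|}{8n}\Big)aw\cos(u/w).$$

Here $|\psi'(u)+t_\gamma(\mathbf c)|\le C_1n^{-\beta}h=\frac25aw$, whereas $1-|S|/(8n)\ge\frac78$. Thus $\widehat\psi'$ has the sign of $\cos(u/w)$ wherever the cosine equals $\pm1$. The interval has length $8Lw$, and so contains at least $L+1$ such points. With probability at least $\frac13$, therefore, $\widehat\psi'$ takes strictly alternating signs at $L+1$ points of $\mathcal J$.

*Step 4: iteration.* Start from $Y=\pm f$, and repeat Steps 2 and 3 with sample sizes $n_1<n_2<\cdots$. By (4.13) and (4.15), these can be taken to increase so rapidly that:

- the functions $G_\ell$ from different stages are supported in disjoint intervals;
- at stage $j$, $\|G_\ell\|_{2,0}+\|\gamma_\ell f-\langle G_\ell,\psi\rangle f_0\|_{2,\beta}\le2^{-j}$ for all $\ell$;
- the total change after stage $j$ is too small to alter the signs obtained at that stage.

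The last requirement can be met because each stage involves finitely many strict inequalities, and these are stable under small $C^1$ perturbations, by (4.11) and (4.12).

The limiting $Y$ has two continuous derivatives. Any two points meet the supports of at most two stages, so (4.15) shows that $\|Y\|_{2,\beta}$ is bounded by a constant. By (4.10), $V$ is bounded and nonzero. For each $n_j$, with probability at least $\frac13$, the function $\widehat\psi$ has at least $L$ extrema in $\mathcal J$. □

4.3. *Proof of Theorem* 2.3. Again take $\mu=0$. Then $X^{(j)}(u_0)=0$ for $1\le j<s$, and the same is true of $\psi$. Hence $s\le r$. Put

$$W(u)=\frac1{(s-2)!}\int_0^1(1-t)^{s-2}X^{(s)}\{u_0+t(u-u_0)\}\,dt.$$

Then $X'(u)=(u-u_0)^{s-1}W(u)$ and $\|W\|_{1,1/2}\le C\|X\|_{s+1,1/2}$. Define $g$, $\hat g$ and $g_j$ by applying the same linear transformation to $\psi$, $\widehat\psi$ and $\psi_j$. The identities (4.2) hold, and the argument of Section 4.1 applies with these new meanings and with $g_j$ in place of $\psi_j'$.

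If $s=r$, then $g$ has no zero in $\mathcal J$. By uniform convergence, neither does $\hat g$, with probability tending to 1.

If $s<r$, then for some $A\ne0$,

$$g(u)\sim A(u-u_0)^{r-s},\qquad g'(u)\sim A(r-s)(u-u_0)^{r-s-1}.$$

Thus $g$ satisfies the condition imposed on $\psi'$ in (2.3), with order $r-s+1$. The pair $(4,\frac12)$ is admissible for that order. The variable $W(u_0)=\sum_jg_j(u_0)\xi_j$ is not almost surely zero, and $g_k(u_0)=0$. So the series in the new version of (2.4) is not almost surely zero. Since $P(\xi=0)=0$, condition (2.5) follows. Therefore, with probability tending to 1, $\hat g$ has one simple zero if $r-s$ is odd. If $r-s$ is even, it has either none or two, each with limiting probability $\frac12$.

In all cases $\hat g(u_0)\ne0$ with probability tending to 1. Hence $\widehat\psi'(u)=(u-u_0)^{s-1}\hat g(u)$ has an additional change of sign, at $u_0$, precisely when $s$ is even. □

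It remains to give the example promised at the end of Section 2.3. Take smooth orthonormal functions with $\psi'=c_1u^2$, $f_2'=c_2$ and $f_3'=c_3u$ near 0, where the $c_j$ are positive. Let $0<\lambda<1$, and let $\zeta,\eta$ be independent symmetric signs. According to an independent fair coin, let

$$X=2^{1/2}\zeta(\psi+\lambda\eta f_3)\qquad\text{or}\qquad X=2^{-1/2}\zeta f_2.$$

Then $V=0$, although $X'(0)$ is random. The entries $\widehat K_{21}$ and $\widehat K_{23}$ arise only from centering at $\bar X$. Thus (4.9) gives

$$(na_2,\ n^{1/2}a_3)\to\Big(-\tfrac23N_2N_3,\ \frac{2^{1/2}\lambda}{1-\lambda^2}N_1\Big)$$

in distribution, with $N_1,N_2,N_3$ independent standard normal. Near 0, $\widehat\psi'$ is the quadratic $c_1a_1u^2+c_3a_3u+c_2a_2$. Its discriminant is positive with limiting probability $P(tN_1^2+N_2N_3>0)$, where $t$ is a positive constant multiple of $\lambda^2/(1-\lambda^2)^2$. As $\lambda$ varies, this probability takes every value in $(\frac12,1)$.

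4.4. *Proof of Theorem* 3.1. By the last part of Lemma 4.1, Steps 1 and 2 of Section 4.1 apply to the resample, with $m$ in place of $n$ and with probabilities taken over both the data and the resample. They give the analogue of (4.3), and

$$T^*\equiv(\widehat\psi^*)'(u_0)=\bar V^*+o_p(m^{-1/2}).$$

Since $0<\sigma^2<\infty$, the conditional distribution of $m^{1/2}(\bar V^*-\bar V)$ converges almost surely to $\mathrm N(0,\sigma^2)$ as $m,n\to\infty$; see [1], Theorem 2.1. In particular, $1/T^*$ and $1/\bar V^*$ are $O_p(m^{1/2})$, so Step 4 applies as well. An event whose probability tends to 1 has conditional probability tending to 1 in probability. This proves (a).

At a shoulder where $\psi'$ has sign $\varsigma$, the same argument gives $\hat p^{(0)}+\hat p^{(2)}=1+o_p(1)$ and

$$\hat p^{(0)}=P(\varsigma\bar V^*>0\mid X_1,\ldots,X_n)+o_p(1)=\Phi(\varsigma m^{1/2}\bar V/\sigma)+o_p(1).$$

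Finally, $\varsigma m^{1/2}\bar V/\sigma\to\rho^{1/2}N$ in distribution, which proves (b). □
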